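\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb}
\def\b{$\bullet~$}
\def\d{$\diamond~$}
\def\re{{\rm Re}\,}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\begin{frontmatter}

\title{QCD condensates and $\alpha_s$ from $\tau$-decay: optimal sum rules without OPE truncation or a duality model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately a spectral function measured up to $s_0$ fixes $\alpha_s$ and the QCD condensates within the SVZ expansion. We do not truncate the expansion, and we neither neglect nor model duality violation (DV). Assume that the spectral function is positive and that the condensates grow at most factorially, $|d_{2n+2}|\le K\,n!/c_*^{\,n}$. We prove that the ambiguity left in $\alpha_s$, and in each condensate, is $\exp[-2c_*s_0/(3\sqrt3)+o(s_0)]$. This exponent is attained, and no method can improve it. Under the same assumptions the DV of the $\tau$-decay moment may decrease only as a power. At finite $s_0$, given a bound on one norm, we obtain the exact allowed region of $\alpha_s$ and the condensates. We also obtain one sum rule for each of them, with an explicit weight and a sharp error bound. The results are analytic: the data are not refitted and no new central value of $\alpha_s(M_\tau)$ is claimed.
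\end{abstract}
\end{frontmatter}

\section{Introduction}

Narison\,\cite{SN} has extracted the axial-vector condensates up to dimension 20 from the ALEPH data\,\cite{ALEPH}. Combining several channels, he obtains $\alpha_s(M_\tau)=0.3140(44)$ at fixed order (FO), later updated to $0.3128(51)$\,\cite{SN2}. DV is neglected there because the fitted condensates grow slowly with their dimension.

Other analyses either truncate the operator product expansion (OPE) and rely on pinched weights\,\cite{BNP,PICH,ACT,WU}, or extrapolate a fitted DV model beyond the $\tau$ mass\,\cite{BOITO}. None of these approaches has a proved bound on the resulting error. It has also been argued that high-dimension condensates and DV cannot be suppressed together\,\cite{PERIS}. Here we turn the link between condensate growth and DV into a theorem, and find exactly how far both effects can be suppressed.

The closest earlier work is Ref.\,\cite{HYPER}. Following Ref.\,\cite{SHIFMAN}, it relates DV and the divergence of the OPE to singularities of the Laplace transform of the spectral function. Ref.\,\cite{CGP} bounds DV from below by functional analysis. Our tools have antecedents in conformal maps of the perturbative Borel plane\,\cite{CF}, Carleman's method of analytic continuation\,\cite{CARL}, smooth cut-offs for oscillatory integrals\,\cite{OOURA} and Tauberian uses of positivity\,\cite{TAUB}. To our knowledge, the sum rules and the two theorems below are new.

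\section{The two-point function}

\subsection*{\b Perturbative part}

We use the normalization of Ref.\,\cite{SN}: $\rho(s)=4\pi\,{\rm Im}\,\Pi^{(1+0)}(s)$ equals 1 in the parton model. The channel may be V, A (with the pion pole) or their average.

Fix a scale $s_1$ above the Landau singularity. For $s\ge s_1$ the perturbative correlator $\Pi_{pt}$ defines $\rho_{pt}(s)$. Its contribution below $s_1$, with an entire weight $\phi$, is
\begin{equation}
\la\phi\ra_{pt}=2\pi i\oint_{|s|=s_1}ds\,\phi(s)\,\Pi_{pt}(s).
\end{equation}
The coupling $\alpha\equiv\alpha_s(M_\tau)$ ranges over a compact interval $I$. We use only the following properties of the renormalization-group improved series, uniformly on $I$:

\d $\Pi_{pt}$ and $\partial_\alpha\Pi_{pt}$ are bounded on $|s|=s_1$.

\d $\rho_{pt}$, $\partial_\alpha\rho_{pt}$ and $\partial_s\partial_\alpha\rho_{pt}$ are bounded for $s\ge s_1$.

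\d At large $s$, $\rho_{pt}\to1$ and $\partial_\alpha\rho_{pt}\ge{\rm const}/\ln^2s>0$.

\subsection*{\b The SVZ expansion}

We take the SVZ expansion\,\cite{SVZ} in the Laplace form used in Ref.\,\cite{SN}, but keep all its terms. For small $\tau>0$,
\begin{equation}
\int_0^\infty\! ds\,e^{-s\tau}\rho-\la e^{-s\tau}\ra_{pt}-\int_{s_1}^\infty\! ds\,e^{-s\tau}\rho_{pt}
=D(\tau)\equiv\sum_{n\ge0}d_{2n+2}\frac{\tau^n}{n!}.
\label{svz}
\end{equation}
The $d_{2n+2}$ are constants, and $d_2=0$ in the chiral limit. A finite radius of convergence of $D$ corresponds to a factorially divergent series in $1/Q^2$. For example, equally spaced narrow resonances with spacing $\Delta s$ give the radius $2\pi/\Delta s$. A DV term $s^\lambda e^{-\gamma s}\sin(\beta s+\varphi)$, as in Refs.\,\cite{PICH,BOITO}, gives $\sqrt{\beta^2+\gamma^2}$.

Put $L=s_0-s_1>0$ and $f(v)=(\rho-\rho_{pt})(s_1+v)$. Then
\begin{equation}
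D(\tau)=E(\tau)+e^{-s_1\tau}F(\tau),
\label{split}
\end{equation}
where
\begin{align}
E(\tau)&=\int_0^{s_1}ds\,e^{-s\tau}\rho-\la e^{-s\tau}\ra_{pt}\equiv\sum_{n\ge0}e_n\frac{\tau^n}{n!},\nonumber\\
F(\tau)&=\int_0^\infty dv\,e^{-v\tau}f(v).
\end{align}
For a trial value of $\alpha$, the data give the entire function $E$, and they give $f$ on $[0,L]$. What is missing is the Taylor expansion of $F$ at $\tau=0$. If $D$ converges for $|\tau|<c$, then $F$ is analytic in
\begin{equation}
\Omega=\{\re\tau>0\}\cup\{|\tau|<c\}.
\end{equation}
Below, $C$ denotes constants independent of $L$ and of the running variables.

\section{Conformal map of the Laplace plane}

\subsection*{\b The map}

The variable $\zeta=(\tau+ic)/(\tau-ic)$ maps $\Omega$ onto the sector $0<\arg\zeta<3\pi/2$. Hence $\xi=\zeta^{2/3}$ covers the upper half-plane, and
\begin{equation}
\Phi(\tau)=\frac{2ic}{3}\,\frac{\xi+1}{\xi-1}
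=\frac{2c}{3}\cot\Big(\frac23\,{\rm arccot}\,\frac\tau c\Big)
\end{equation}
maps $\Omega$ conformally onto $\re z>0$. We call its inverse $\Psi$. Direct calculation gives
\begin{equation}
\Phi'=\frac{\Phi^2+4c^2/9}{\tau^2+c^2},\qquad
\kappa\equiv\Phi(0)=\frac{2c}{3\sqrt3},\qquad \Phi'(0)=\frac{16}{27}.
\end{equation}
From the right half-plane, $\Phi$ continues to $|\tau|>c$ as the Laurent series
\begin{equation}
\Phi(\tau)=\tau+\frac b\tau-\frac{32c^4}{729\,\tau^3}+\cdots,\qquad b=\frac{5c^2}{27}.
\label{laurent}
\end{equation}
At the corners $\pm ic$, $|\Phi'|$ diverges like $|\tau\mp ic|^{-1/3}$. It vanishes nowhere on $\overline\Omega$. Thus $\Phi-\tau$ and $\Psi'$ are bounded.

On the segment joining the corners, $\xi=re^{2\pi i/3}$ with $r>0$, and
\[
\re\Phi=\frac{2c}{\sqrt3}\,\frac{r}{1+r+r^2}\le\kappa .
\]
On $\partial\Omega$, $\re\Phi=0$. The maximum principle then gives
\begin{equation}
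0\le\re(\Phi-\tau)\le\kappa\quad(\re\tau\ge0),\qquad
\re\Phi\le\kappa\quad(\re\tau\le0,\ \tau\in\Omega).
\label{maxp}
\end{equation}

\subsection*{\b The norm}

Let ${\cal H}$ be the space of functions
\begin{equation}
F(\tau)=\sqrt{\Phi'(\tau)}\int_0^\infty du\,e^{-u\Phi(\tau)}g(u),\qquad g\in L^2(0,\infty)\ \mbox{real}.
\label{rep}
\end{equation}
By the Paley--Wiener theorem, this means that $G=\sqrt{\Psi'}\,F\circ\Psi$ belongs to the Hardy space $H^2$ of the half-plane. Plancherel's theorem gives
\begin{equation}
\|F\|^2\equiv\int_0^\infty du\,g^2=\frac1{2\pi}\int_{\partial\Omega}|F|^2|d\tau|.
\end{equation}
In particular, a function of real type, analytic in $\Omega$ and bounded by $B/(1+|\tau|)$, belongs to ${\cal H}$ and has norm at most $CB$.

Suppose that $f\in L^2$ and that the radius of convergence of $D$ exceeds $c$. For small $\epsilon>0$, the function $F(\tau+\epsilon)/(1+\epsilon\tau)$ obeys a bound of the above form. As $\epsilon\to0$ it tends to $F$, both pointwise and in $L^2(\partial\Omega)$. Hence $F\in{\cal H}$. On the semicircle $|F|\le|D-E|$, so Parseval's identity gives
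\begin{equation}
\|F\|^2\le\int_{s_1}^\infty ds\,(\rho-\rho_{pt})^2+c\sum_{n\ge0}\Big[(d_{2n+2}-e_n)\frac{c^n}{n!}\Big]^2 .
\label{norm}
\end{equation}
The norm is thus controlled by the overall size of the oscillations and the growth of the condensates. It prescribes no shape for DV.

\subsection*{\b The data determine $g$ up to $L$}

\noindent{\bf Lemma 1.} {\it For $\re\tau>0$, the function (\ref{rep}) is the Laplace transform of
\begin{equation}
f(v)=g(v)+\int_0^v du\,k_u(v-u)\,g(u),
\label{volt}
\end{equation}
where $k_u(y)$ is real, continuous in $u,y\ge0$, and $|k_u(y)|\le C(1+u)^2$. Consequently $g|_{[0,L]}\mapsto f|_{[0,L]}$ is a bijection of $L^2(0,L)$.}

\noindent{\it Proof.} Let $J_u=\sqrt{\Phi'}\,e^{-u(\Phi-\tau)}-1$. By Eq.\,(\ref{laurent}), it is analytic at infinity and vanishes there. Its inverse Laplace transform is therefore
\[
k_u(y)=\frac1{2\pi i}\oint_{|\tau|=2c}d\tau\,e^{y\tau}J_u(\tau),
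\]
which is real and continuous.

For $\re\tau>0$, Eq.\,(\ref{maxp}) shows that $x=u(\Phi-\tau)$ has $\re x\ge0$. Hence $|e^{-x}|\le1$ and $|e^{-x}-1+x|\le|x|^2/2$. It follows that
\[
\Big|J_u+\frac{ub}{\tau+c}\Big|\le
\begin{cases}C(1+u)^2|\tau|^{-2},&|\tau|\ge2c,\\ C(1+u)\,|\tau^2+c^2|^{-1/6},&|\tau|\le2c.\end{cases}
\]
The integral of this bound along a vertical line stays below $C(1+u)^2$ as the line approaches the imaginary axis. The added term has the inverse transform $ub\,e^{-cy}$. The Bromwich formula thus gives the bound on $k_u$.

Now insert $\sqrt{\Phi'}e^{-u\Phi}=e^{-u\tau}(1+J_u)$ in Eq.\,(\ref{rep}) and use Fubini's theorem. This gives Eq.\,(\ref{volt}). It is a Volterra equation of the second kind with a continuous kernel, so it is uniquely solvable on $[0,L]$. \hfill$\square$

\medskip
The data therefore fix $g(u)$ for $u<L$ and leave it free for $u>L$. The measured part of $F$ is
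\begin{equation}
F_L(\tau)=\sqrt{\Phi'(\tau)}\int_0^Ldu\,e^{-u\Phi(\tau)}g(u).
\end{equation}
By the Cauchy--Schwarz inequality, the remainder obeys
\begin{equation}
|F-F_L|\le\Big(\frac{|\Phi'|}{2\,\re\Phi}\Big)^{1/2}e^{-L\,\re\Phi}\,\|F\|.
\label{tail}
\end{equation}
It is exponentially small even at $\tau=0$, where the usual Laplace weight gives no damping.

\section{Optimal sum rules at finite $s_0$}

\subsection*{\b The allowed values of $\alpha_s$ and of the condensates}

Choose trial values $\alpha,d_2,\dots,d_{2m+2}$, and compute $E$, $g|_{[0,L]}$ and $F_L$ from the data. Put
\[
F_d(\tau)=e^{s_1\tau}\Big[\sum_{n\le m}d_{2n+2}\frac{\tau^n}{n!}-E(\tau)\Big].
\]
Define numbers $r_j$ by the expansion around $z=\kappa$:
\begin{equation}
e^{Lz}\sqrt{\Psi'(z)}\,(F_d-F_L)(\Psi(z))=\sum_{j\ge0}r_j\,\sqrt{2\kappa}\,\frac{(z-\kappa)^j}{(z+\kappa)^{j+1}}.
\label{rj}
\end{equation}

\noindent{\bf Theorem 1.} {\it The data have a real continuation above $s_0$ with $\|F\|\le N$ and with these values of $\alpha,d_2,\dots,d_{2m+2}$ if and only if}
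\begin{equation}
\int_0^Ldu\,g^2+\sum_{j=0}^mr_j^2\le N^2.
\label{region}
\end{equation}

\noindent{\it Proof.} By Lemma 1, the continuations with $F\in{\cal H}$ correspond exactly to the choices of $g(L+\cdot)\in L^2(0,\infty)$. Expand this function as $\sum_jt_j\ell_j$ in the orthonormal basis $\ell_j(u)=\sqrt{2\kappa}\,e^{-\kappa u}{\rm L}_j(2\kappa u)$, where ${\rm L}_j$ are the Laguerre polynomials. The Laplace transform of $\ell_j$ is the function multiplying $r_j$ in Eq.\,(\ref{rj}). So Eq.\,(\ref{rj}) also holds with $F$ and $t_j$ in place of $F_d$ and $r_j$.

By Eq.\,(\ref{split}), the condensates have the trial values if and only if $F-F_d=O(\tau^{m+1})$. This means $t_j=r_j$ for $j\le m$. Finally $\|F\|^2=\int_0^Lg^2+\sum_jt_j^2$, which is smallest when $t_j=0$ for $j>m$. \hfill$\square$

\medskip
At fixed $\alpha$, Eq.\,(\ref{region}) is an ellipsoid in the space of condensates. The condensates of higher dimension have not been set to zero. Imposing positivity above $s_0$ can only reduce the region.

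\subsection*{\b One sum rule for each condensate}

It is not necessary to solve Eq.\,(\ref{volt}) to obtain $F_L$. For $\sigma$ near $0$,
\begin{align}
F_L(\sigma)&=\int_0^Ldv\,W(v,\sigma)f(v),\label{FL}\\
W(v,\sigma)&=\frac1{2\pi i}\oint d\tau\,\frac{\sqrt{\Phi'(\tau)\Phi'(\sigma)}}{\Phi(\tau)-\Phi(\sigma)}\,e^{L[\Phi(\tau)-\Phi(\sigma)]-v\tau}.\label{W}
\end{align}
The contour is a large circle, on which $\Phi(\tau)$ is given by Eq.\,(\ref{laurent}).

To prove this, insert Eq.\,(\ref{volt}) in the right side of Eq.\,(\ref{FL}). The coefficient of $g(u)$ is $W(u,\sigma)+\int_u^Ldv\,W(v,\sigma)k_u(v-u)$. Eq.\,(\ref{W}) is an inverse Laplace transform in the variable $L-v$. By the convolution theorem, the coefficient is Eq.\,(\ref{W}) at $v=u$ with the extra factor $1+J_u$:
\[
\frac{\sqrt{\Phi'(\sigma)}}{2\pi i}\oint d\tau\,\Phi'(\tau)\,\frac{e^{(L-u)\Phi(\tau)-L\Phi(\sigma)}}{\Phi(\tau)-\Phi(\sigma)}
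=\sqrt{\Phi'(\sigma)}\,e^{-u\Phi(\sigma)}.
\]
The last step is Cauchy's formula in the variable $z=\Phi(\tau)$. This proves Eq.\,(\ref{FL}).

Now define
\begin{align}
W_n(v)&=\partial_\sigma^n\big[e^{-s_1\sigma}W(v,\sigma)\big]_{\sigma=0},\nonumber\\
\chi_n(u)&=\partial_\sigma^n\big[e^{-s_1\sigma}\sqrt{\Phi'(\sigma)}\,e^{-u\Phi(\sigma)}\big]_{\sigma=0},\qquad
\eta_n^2=\int_L^\infty du\,\chi_n^2 .
\end{align}
Differentiate Eq.\,(\ref{split}) $n$ times at the origin. The unmeasured part is $\int_L^\infty\chi_ng$. For $\|F\|\le N$ we therefore have
\begin{equation}
\boxed{\ \Big|\,d_{2n+2}-e_n-\int_0^Ldv\,W_n(v)f(v)\Big|\le\eta_n\Big(N^2-\int_0^Lg^2\Big)^{1/2}\le\eta_nN\ }
\label{sr}
\end{equation}
with
\begin{equation}
\eta_0=\Big(\frac4{3\sqrt3\,c}\Big)^{1/2}e^{-\kappa L},\qquad
\eta_n\sim\Big(\frac{16L}{27}\Big)^n\eta_0\quad(L\to\infty).
\label{eta}
\end{equation}
Each sum rule contains a single condensate, so no multi-parameter fit is needed.

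The constant $\eta_n$ is the best possible. The two functions $g=\pm N\chi_n(u)\theta(u-L)/\eta_n$ give identical data, and values of $d_{2n+2}$ which differ by $2\eta_nN$. If only $\alpha$ and the bound $N$ are given, no estimator, linear or not, has a worst-case error below $\eta_nN$.

\subsection*{\b Determination of $\alpha_s(M_\tau)$}

For $n=0$ and $d_2=0$, Eq.\,(\ref{sr}) contains no condensate:
\begin{align}
&\Big|\int_0^{s_1}ds\,\rho+\int_{s_1}^{s_0}ds\,W_0(s-s_1)\,\rho-T(\alpha)\Big|\le\eta_0N,\label{as}\\
&T(\alpha)\equiv\la1\ra_{pt}+\int_{s_1}^{s_0}ds\,W_0(s-s_1)\,\rho_{pt}.\nonumber
\end{align}
The left side of Eq.\,(\ref{as}) equals $\eta_0|r_0|$. The exact allowed set of $\alpha$ is given by Eq.\,(\ref{region}) with $m=0$.

Expanding Eq.\,(\ref{W}) at infinity gives the weight as an everywhere convergent series:
\begin{equation}
W_0(v)=\frac{4e^{-\kappa L}}{3\sqrt3}\sum_{j\ge0}A_j\frac{(L-v)^j}{j!},\qquad
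\sum_{j\ge0}\frac{A_j}{\tau^{j+1}}=\frac{\sqrt{\Phi'}\,e^{L(\Phi-\tau)}}{\Phi-\kappa}.
\end{equation}
The first coefficients are $A_0=1$, $A_1=\kappa+bL$ and $A_2=\kappa^2+\kappa bL+\frac12b^2L^2-\frac32b$.

\subsection*{\b Shape of the weight}

The weight is close to a step function. It therefore causes no exponential amplification of experimental or perturbative errors.

\medskip
\noindent{\bf Lemma 2.} {\it Let $v_*=16L/27$. For large $L$ and complex $|\sigma|\le2/L$,}
\begin{equation}
\int_0^Ldv\,\big|W(v,\sigma)-e^{-\sigma v}\theta(v_*-v)\big|\le CL^{3/4}.
\end{equation}

\noindent{\it Proof.} As a function of $L-v\ge0$, the difference has the Laplace transform $e^{-L\tau}Z(\tau)$, where
\[
Z(\tau)=\frac{\sqrt{\Phi'(\tau)\Phi'(\sigma)}}{\Phi(\tau)-\Phi(\sigma)}\,e^{L[\Phi(\tau)-\Phi(\sigma)]}-\frac{e^{v_*(\tau-\sigma)}}{\tau-\sigma}.
\]
This transform is analytic for $\re\tau>2/L$ and is $O(1/\tau)$ at infinity. We can thus apply Plancherel's theorem on the line $\re\tau=3/L$.

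On this line both exponentials are bounded uniformly in $L$, by Eq.\,(\ref{maxp}). Also $|\tau-\sigma|\ge|\tau|/3$. Since $\Psi'$ is bounded on a convex set, $|\tau-\sigma|\le C|\Phi(\tau)-\Phi(\sigma)|$. Hence $|Z|\le C(1+|\Phi'|^{1/2})/|\tau|$. The corner singularities of $\Phi'$ are integrable, so the part $|\tau|\ge L^{-1/2}$ contributes $O(L^{1/2})$ to $\int|Z|^2|d\tau|$.

For $|\tau|\le L^{-1/2}$, the first prefactor is $1/(\tau-\sigma)+O(1)$. The two exponents differ by $O(L|\tau|^2)$, because $v_*=L\Phi'(0)$. Thus $Z=O(1+L|\tau|)$, and this part also contributes $O(L^{1/2})$.

The Plancherel weight $e^{-6(L-v)/L}$ is at least $e^{-6}$ on $[0,L]$. The $L^2(0,L)$ norm of the difference is therefore $O(L^{1/4})$, and the Cauchy--Schwarz inequality gives the claim. \hfill$\square$

\section{Accuracy from positivity and the growth of the condensates}

We now drop the bound $N$. Nothing but positivity is assumed on the time-like axis, so narrow resonances and undamped oscillations are allowed.

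Let ${\cal P}(K,c_*)$ be the set of pairs $(\alpha,\rho)$, with $\alpha\in I$ and $\rho$ a positive measure, which satisfy Eq.\,(\ref{svz}) with
\begin{equation}
d_2=0,\qquad|d_{2n+2}|\le K\,n!/c_*^{\,n}\quad(n\ge1).
\label{growth}
\end{equation}
Let $X$ be $\alpha$ or one of $d_4,d_6,\dots$ Its ambiguity $\Delta_X(s_0)$ is the supremum of $|X-X'|$ over all pairs of elements of ${\cal P}(K,c_*)$ whose spectral functions agree below $s_0$.

\medskip
\noindent{\bf Theorem 2.} {\it Suppose that ${\cal P}(K/2,c_*)$ has an element with $\alpha$ interior to $I$ and with $\rho$ bounded below by a positive constant at large $s$. Then, for each such $X$,}
\begin{equation}
\boxed{\ \lim_{s_0\to\infty}\frac{\ln\Delta_X(s_0)}{s_0}=-\frac{2c_*}{3\sqrt3}\ }
\label{rate}
\end{equation}
The supposition on ${\cal P}(K/2,c_*)$ is used only for the lower bound.

\subsection*{\b Proof of the upper bound}

Use the map with any $c<c_*$. Put $h=1/L$, with $L$ so large that $h<(c_*-c)/2$.

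\d {\it Bounds on $F$.} By Eq.\,(\ref{growth}), $D$ is bounded on $|\tau|\le(c+c_*)/2$, uniformly in the class. Positivity and Eq.\,(\ref{svz}) at $\tau=c_*/2$ bound $\int_0^{s_1}\rho$. So $E$, and then $F$, are uniformly bounded on this disc. For $\re\tau\ge h$, positivity gives
\[
|F(\tau)|\le F(h)+2\sup|\rho_{pt}|/h\le CL.
\]

Take two elements which agree below $s_0$, and denote differences by $\delta$. With $\lambda=2c_*$, set
\[
\tilde F(\tau)=\frac{\lambda\,\delta F(\tau+h)}{\lambda+\tau+h}.
\]
Then $|\tilde F|\le CL/(1+|\tau|)$ in $\Omega$, so $\|\tilde F\|\le CL$. Eq.\,(\ref{tail}) gives
\begin{equation}
|\tilde F(\sigma)-\tilde F_L(\sigma)|\le CL\,e^{-\kappa L}\qquad(|\sigma|\le2h).
\label{t2}
\end{equation}

\d {\it The coupling.} $\tilde F$ is the Laplace transform of
\[
\tilde f(v)=e^{-hv}\int_0^vdv'\,\lambda e^{-\lambda(v-v')}\,\delta f(v').
\]
On $[0,L]$ we have $\delta f=-\delta\rho_{pt}$. Hence $\tilde f=-\delta\alpha\,e^{-hv}q(v)$ there, where $q$ is bounded and $q(v)\ge{\rm const}/\ln^2v$ at large $v$. Eq.\,(\ref{FL}) and Lemma 2 give
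\[
\tilde F_L(-h)=-\delta\alpha\Big[\int_0^{v_*}dv\,q+O(L^{3/4})\Big].
\]
For large $L$ the bracket exceeds ${\rm const}\times L/\ln^2L$. On the other hand, $d_2=0$ gives $\tilde F(-h)=\delta F(0)=\delta\la1\ra_{pt}=O(\delta\alpha)$. Eq.\,(\ref{t2}) then yields
\begin{equation}
|\delta\alpha|\le C\,e^{-\kappa L}\ln^2L.
\end{equation}

\d {\it The condensates.} Lemma 2 also gives $|\tilde F_L(\sigma)|\le CL|\delta\alpha|$ for $|\sigma|\le2h$. With Eq.\,(\ref{t2}) and $\delta E=O(\delta\alpha)$, this implies $|\delta D(\tau)|\le CL^2e^{-\kappa L}$ for $|\tau|\le h$. Cauchy's estimate gives
\begin{equation}
|\delta d_{2n+2}|\le C\,n!\,L^{n+2}e^{-\kappa L}.
\end{equation}
Letting $c\uparrow c_*$ proves the upper bound in Eq.\,(\ref{rate}).

\subsection*{\b Proof of the lower bound}

Now use the map with any $c>c_*$. We perturb the element given in the theorem by $\delta\alpha$ and by a function $\delta F\in{\cal H}$, keeping $\rho$ fixed below $s_0$ and keeping $d_2=0$. For $u>L$, $\delta g(u)$ will be a multiple of one fixed $\ell_j(u-L)$.

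\d {\it Admissible perturbations.} The circle $|\tau|=c_*$ is a compact subset of $\Omega$. On it, $|\delta D|\le C(\|\delta F\|+|\delta\alpha|)$. By Cauchy's estimate, Eq.\,(\ref{growth}) is preserved when this is below $K/2$. For $v>L$, Lemma 1 gives $|\delta f(v)|\le CL^3\|\delta F\|$, while $\delta\rho_{pt}=O(\delta\alpha)$. So, for large $L$, both the growth condition and positivity are preserved if
\begin{equation}
\|\delta F\|+|\delta\alpha|\le L^{-4}.
\label{adm}
\end{equation}

\d {\it The condensates.} For $n\ge1$, take $\delta\alpha=0$ and $\delta g=L^{-4}\ell_n(u-L)\theta(u-L)$. The data are unchanged, by Lemma 1, and
\[
\delta F=L^{-4}\sqrt{2\kappa\Phi'}\;e^{-L\Phi}\frac{(\Phi-\kappa)^n}{(\Phi+\kappa)^{n+1}}.
\]
This has a zero of order exactly $n$ at $\tau=0$. Thus $d_2$ is unchanged, and $\delta d_{2n+2}$ is a non-zero constant times $L^{-4}e^{-\kappa L}$.

\d {\it The coupling.} To keep the data fixed we need $\delta f=-\delta\rho_{pt}$ on $[0,L]$. Let
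\[
P(\tau)=-\int_0^Ldv\,e^{-v\tau}\,\delta\rho_{pt}(s_1+v).
\]
This is entire and is the transform of an $L^2$ function, so it belongs to ${\cal H}$. Let $g_P$ represent it as in Eq.\,(\ref{rep}). By Lemma 1, we must take $\delta g=g_P$ on $[0,L]$.

An integration by parts gives $|P|\le CL|\delta\alpha|/(1+|\tau|)$ for $\re\tau\ge0$. By Eq.\,(\ref{maxp}), $\Psi$ maps the line $\re z=\kappa$ into $\re\tau\ge0$. Plancherel's theorem on that line gives
\[
\int_0^\infty du\,e^{-2\kappa u}g_P^2\le CL^2\delta\alpha^2 .
\]
It follows that
\[
\Big(\int_0^L\delta g^2\Big)^{1/2}\le CLe^{\kappa L}|\delta\alpha|,\qquad|\delta F_L(0)|\le CL^{3/2}|\delta\alpha|.
\]
For $u>L$, take $\delta g=t\,\ell_0(u-L)$ with $t=[\delta\la1\ra_{pt}-\delta F_L(0)]/\eta_0$. This keeps $d_2=0$, and altogether $\|\delta F\|\le CL^2e^{\kappa L}|\delta\alpha|$. The choice $\delta\alpha=L^{-7}e^{-\kappa L}$ therefore satisfies Eq.\,(\ref{adm}) for large $L$.

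Letting $c\downarrow c_*$ completes the proof of Theorem 2. \hfill$\square$

\section{High-dimension condensates}

Eq.\,(\ref{growth}) is much weaker than the absence of exponential growth reported in Ref.\,\cite{SN}, but it concerns all dimensions. Both differences matter.

\d {\it Exponential growth is already too slow.} We recall the standard argument against a convergent OPE. Suppose $|d_{2n+2}|\le KM^n$ for all $n$. Multiply Eq.\,(\ref{split}) by $\tau e^{-Q^2\tau}$ and integrate over $\tau>0$:
\[
\int_{s_1}^\infty ds\,\frac{\rho-\rho_{pt}}{(s+Q^2)^2}=\sum_{n\ge0}\frac{(n+1)(d_{2n+2}-e_n)}{(Q^2)^{n+2}}.
\]
Since $|e_n|\le Cs_1^n$, the series converges for $|Q^2|>\max(M,s_1)$ and has no discontinuity there. Hence $\rho=\rho_{pt}$ for $s>\max(M,s_1)$.

From dimension 8 to 20, the successive ratios of the axial condensates in Table 2 of Ref.\,\cite{SN} are below $1.22$ GeV$^2$ in magnitude. If this trend continued, taking $s_1=1$ GeV$^2$ would give exact local duality above $1.22$ GeV$^2$. The $a_1$ resonance, with $m^2\simeq1.5$ GeV$^2$, excludes this.

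\d {\it A finite list of condensates does not constrain $\alpha_s$.} Take any $\alpha\in I$ and continue the data by $\rho_{pt}$. Choose smooth functions $\phi_j$ supported in $(1,2)$, with $\int dx\,(-x)^n\phi_j=\delta_{nj}$ for $n,j\le m$. Adding $\sum_jt_jS^{-j-1}\phi_j(s/S)$ to $\rho$ shifts $d_{2j+2}$ by $t_j$. For large $S$, this affects neither the data nor positivity. Any finite table of condensates is thus compatible with every $\alpha$, and a bound such as $N$ or $K$ cannot be avoided.

\section{Comparison with previous results}

\subsection*{\b Dependence on $s_0$}

\d Consider the lowest $\tau$-decay moment\,\cite{BNP}, normalized to the parton model:
\[
{\cal R}_0=2\int_0^1dx\,(1-x)^2(1+2x)\,\rho(xs_0).
\]
A tail $\rho-\rho_{pt}=A\cos\beta s$ with $0<A<1$ is allowed in Theorem 2, with $c_*=\beta$. Integration by parts leaves the end-point term
\begin{equation}
{\cal R}_0-{\cal R}_0^{\rm SVZ}=-\frac{12A\sin\beta s_0}{(\beta s_0)^3}+O(s_0^{-4}).
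\end{equation}
This is a power-like error even when all condensates are known. Moreover $d_6$ enters ${\cal R}_0$ as $-6d_6/s_0^3$. A value of $d_6$ read from ${\cal R}_0$ at one $s_0$ is then wrong by $2A\sin(\beta s_0)/\beta^3$. This error does not tend to zero, and it is largest at the points of $s_0$-stability. By Theorem 2, the same data determine both $\alpha_s$ and $d_6$ with exponential accuracy.

\d A recent vector-channel fit\,\cite{ALLEN} uses $\rho-\rho_{pt}=4\pi^2e^{-\delta-\gamma s}\sin(\beta s+\varphi)$ above $1.575$ GeV$^2$, with $\delta=3.386$, $\gamma=0.626$ GeV$^{-2}$ and $\beta=3.211$ GeV$^{-2}$. For this spectral function, the DV of a fixed polynomial moment decreases with the exponent $\gamma=0.63$ GeV$^{-2}$. Here $c_*=3.27$ GeV$^{-2}$, so Eq.\,(\ref{sr}) reaches any exponent below $1.26$ GeV$^{-2}$. This is twice as large, and the form of the model is not used.

\subsection*{\b Size of the bound at the $\tau$ mass}

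For $s_1=1.575$ GeV$^2$ and $s_0\simeq M_\tau^2$, one has $L=1.58$ GeV$^2$. Eq.\,(\ref{eta}) gives the values in Table\,\ref{tab}.

\begin{table}[hbt]
\begin{center}
\begin{tabular}{cccc}
\hline\hline
$c$ [GeV$^{-2}$]&$\kappa$ [GeV$^{-2}$]&$e^{-\kappa L}$&$\eta_0$ [GeV]\\
\hline
2&0.770&0.296&0.184\\
3&1.155&0.161&0.082\\
4&1.540&0.088&0.039\\
\hline\hline
\end{tabular}
\caption{Error constant of the $\alpha_s$ sum rule, Eq.\,(\ref{as}).}\label{tab}
\end{center}
\end{table}

The following conversion to $\alpha_s$ is only an estimate. Replace $W_0$ by a step at $s_1+v_*\simeq2.5$ GeV$^2$, and use the unit-weight series $1+a_s+3.89a_s^2+11.2a_s^3$, where $a_s=\alpha_s/\pi$. This gives $dT/d\alpha\approx2$ GeV$^2$. For $c=3$ GeV$^{-2}$, the non-perturbative error on $\alpha_s(M_\tau)$ is then at most about $0.04\,N/{\rm GeV}$.

A guaranteed error of $0.004$ would thus require $N\approx0.1$ GeV. The vector fit quoted above has $(\int f^2)^{1/2}\approx0.3$ GeV, so we do not expect such a guarantee in that channel. The average of V and A, where the oscillations partly cancel\,\cite{PICH}, is the natural place to apply Eq.\,(\ref{as}).

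\section{Summary}

\b Within the SVZ expansion, positivity and factorial growth of the condensates suffice to determine $\alpha_s$ and every condensate with an error exponentially small in $s_0$. The exact exponent is $2c_*/(3\sqrt3)$ (Theorem 2).

\b At finite $s_0$, Eq.\,(\ref{region}) gives the exact allowed region under a norm bound. Eqs.\,(\ref{sr}) and (\ref{as}) replace the truncated fits and stability criteria by one sum rule per unknown. Their error bound covers DV and all the other condensates together.

\b We have not evaluated these sum rules on the data, and we do not claim a smaller numerical error on $\alpha_s(M_\tau)$ than the published ones. The constants $(c,N)$ or $(c_*,K)$ are inputs, which we have not derived from QCD.

\b Some effects lie outside Eq.\,(\ref{svz}):

\d Unknown perturbative orders and logarithms in the Wilson coefficients must be estimated separately. They can be put into $\Pi_{pt}$, and they then shift $T$ by $\delta\la1\ra_{pt}+\int W_0\,\delta\rho_{pt}$.

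\d Contributions with a vanishing Taylor series at $\tau=0$, such as those of instantons of fixed size, are not covered by the bounds.

\end{document}
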